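\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\W{{\cal W}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\newcommand{\st}[1]{\par\smallskip\noindent{\sc #1.} -- }
\newcommand{\pf}[1]{\par\smallskip{\it #1.} }
\newcommand{\step}[1]{\par\bigskip\noindent{\it #1.} }

\begin{document}

\noindent{\Large\bf Averaging over analytic discs

\medskip\noindent and removable singularities of CR functions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} {\small On a globally minimal generic manifold, finitely
many Poisson averages over small attached discs make an integrable CR
function holomorphic near a given compact set. With a Morera argument,
this gives a short proof of the $L^1$-removability theorems of Merker and
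Porten, in which no wedge appears. Wedge removability is proved
separately with the same discs.}

\medskip
{\bf R\'esum\'e.} {\small Sur une vari\'et\'e g\'en\'erique globalement
minimale, un nombre fini de moyennes de Poisson rend une fonction CR
int\'egrable holomorphe pr\`es d'un compact donn\'e. On en tire une preuve
courte des th\'eor\`emes d'\'elimination de Merker et Porten.}

\bigskip\noindent
{\bf Version fran\c caise abr\'eg\'ee.} Dans une vari\'et\'e g\'en\'erique
$M$ de classe ${\cal C}^{2,\alpha}$, de dimension $d$ et globalement
minimale, on consid\`ere un ferm\'e $\Phi$ de l'un des types suivants :
(a) $H^{d-2}(\Phi)=0$ ; (b) $\Phi$ est une partie stricte d'une
sous-vari\'et\'e connexe de codimension deux ; (c) $\Phi$ est une telle
sous-vari\'et\'e, g\'en\'erique en un point. Alors $\Phi$ est
$\W$-\'eliminable, et aussi $L^1$-\'eliminable d\`es que $M\setminus\Phi$
n'a qu'une orbite CR.

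\bigskip\noindent{\large\bf 1. Statements}\medskip

Let $M\subset\C^{m+n}$ be a generic submanifold of CR dimension $m\geq1$,
codimension $n\geq1$ and dimension $d=2m+n$. It is {\it globally minimal}
if it has only one CR orbit. A closed set $\Phi\subset M$ is
{\it $L^1$-removable} if every $f\in L^1_{loc}(M)$ that is CR off $\Phi$
is CR everywhere. Hausdorff measures are written $H^\kappa$.

A {\it chart} is a small piece of $M$ written as $y=h(w,x)$, with $h(0)=0$
and $dh(0)=0$, in affine coordinates $(w,z=x+iy)\in\C^m\times\C^n$. Points
of $M$, and of nearby graphs, are labelled by $(w,x)$.

\st{Definition 1} An open set $\W$ is a {\it wedge attached} to an open
set $G\subset M$ if the normal bundle has a continuous section $\eta$ over
$G$ such that, in a chart at any $p\in G$ and for some $\delta>0$, $\W$
contains the points
\[
(w,\ x+ih(w,x)+ise),\qquad |(w,x)|<\delta,\quad 0<s<\delta,\quad
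|e-\eta(p)|<\delta .
\]
The set $\Phi$ is {\it $\W$-removable} if, for every connected wedge
$\W_0$ attached to $M\setminus\Phi$, there is a connected wedge $\W$
attached to $M$ such that each holomorphic function on $\W_0$ agrees on a
nonempty open set with a holomorphic function on $\W$.

\st{Theorem} {\it Let $M$ be globally minimal and of class
${\cal C}^{2,\alpha}$, $0<\alpha<1$. Let $\Phi\subset M$ be closed and
satisfy one of the following conditions, where $N$ denotes a connected
${\cal C}^2$ submanifold of codimension two in $M$:

{\rm (a)} $H^{d-2}(\Phi)=0$;

{\rm (b)} $\Phi\subset N$ and $\Phi\neq N$;

{\rm (c)} $\Phi=N$, and $N$ is generic at some point (so $m\geq2$).

\noindent Then $\Phi$ is $\W$-removable. If $M\setminus\Phi$ is globally
minimal, $\Phi$ is also $L^1$-removable. In case {\rm (a)}, this last
assertion holds for $M$ of class ${\cal C}^2$.}

\smallskip
This contains the main results of the note \cite{MP0} of Merker and
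Porten. Case (a) gives its Theorem 2, where $H^{d-3}(\Phi)$ is locally
finite, and its Theorems 3 and 4(i). Cases (b) and (c) give Theorems 4(ii)
and 4(iii). Remarks 1--3 explain how these statements are read. Theorems 1
and 5 of the note, on restriction to orbits and on peak sets, are separate
results and are neither used nor reproved here.

The original proofs are in \cite{MP1,MP2}. The closest later work is
\cite{MP3} for the $L^1$ part of (a) and \cite{MP4} for its $\W$ part.
The $L^1$ proofs start from the wedge extension theorem of Tumanov,
J\"oricke and Merker \cite{TU1,JO,ME1}, with Hardy space estimates. They
extend $f$ to a wedge minus a singular set, and remove that set by
Shiffman's theorem in \cite{MP1} or by a Henkin--Tumanov argument in
\cite{MP3}. They then return to $M$ through Carleson's embedding theorem.

None of these results is needed below, nor is the edge-of-the-wedge
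theorem. The only operation performed on $f$ is to average its
compositions with diffeomorphisms close to the identity, and this is
plainly bounded in $L^1$. Steps 1 and 2 form the whole proof of Theorem 2
of \cite{MP0}. For $\W$-removability, the Schwarz formula replaces the
deformation theory of Globevnik used in \cite{MP4}.

\pf{Remark 1} Definition 1 allows $\eta(p)=0$, in which case $\W$ contains
a full neighbourhood of $p$. The note excludes this, but it must be
allowed in the conclusion. Take $M=\{y=\re w/(1+|w|^2)\}\subset\C^2$ and
$\Phi=\{(1,i/2)\}$. The function $1/(4z^2+1)$ is holomorphic on an upper
wedge attached to $M\setminus\Phi$. It has poles above $M$ near $(1,i/2)$
and below $M$ near $(-1,-i/2)$, so the side has to change.

\pf{Remark 2} Theorem 4(ii) of the note assumes that $M\setminus N$,
rather than $M\setminus\Phi$, is globally minimal. This only matters for
$L^1$. If $T^cM\not\subset TN$ somewhere on $N\setminus\Phi$, that version
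follows by applying (b) to the complement of the orbit of $M\setminus\Phi$
containing $M\setminus N$. Otherwise it can fail. Let $M\subset\C^3$ be
given by $y_j=h_j(\re w)$, where $h_j(t)=0$ for $t\leq0$ and
$h_j''(t)=t^{j-1}e^{-1/t}$ for $t>0$. Put $N=M\cap\{z_1+iz_2=0\}$. Both
$M$ and $M\setminus N$ are globally minimal, because $M$ has finite type
where $\re w>0$. Yet $1/(z_1+iz_2)$ is locally integrable, CR off
$N\cap\{\re w\geq0\}$, and not CR on $M$.

\pf{Remark 3} The note speaks of locally embeddable manifolds, but sets up
its wedges and deformations for generic $M\subset\C^{m+n}$, as we do. Our
constructions take place in holomorphic charts, so the ambient space may
be any complex manifold. Nothing is claimed for an abstract $M$ whose
local embeddings are not holomorphically related.

\bigskip\noindent{\large\bf 2. Proofs}\medskip

Several ideas are borrowed. Deforming $M$ along chains of discs is due to
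J\"oricke \cite{JO}, and Porten adapted it to $L^1$ (see \cite{MP1}).
Proposition 1 is a variant of Proposition 3 of \cite{MP0}, with a
different proof. The computation in Lemma 2 is a form of Tumanov's theory
of the defect \cite{TU1,BRT}, and formula (4) is his normal deformation
\cite{TU2}. The measure count in Step 2 appears in \cite{MP3}; for Morera
theorems along discs see \cite{GS}. Supporting hypersurfaces, and the use
of cutoffs and of approximation near a generic $N$, follow
\cite{ME2,MP1}.

We call a map {\it regular} if it is ${\cal C}^{2,\beta}$, where $\beta>0$
may decrease finitely many times. Closeness of graphs refers to this norm.
Steps 1 and 2 use only first derivatives of discs, so there regular may
mean ${\cal C}^{1,\beta}$; this covers $M$ of class ${\cal C}^2$. The unit
disc is $\Delta$. We use four classical tools.

\pf{{\rm (B)} Bishop's equation} (\cite{TU3}; \cite[IV, Theorem 3.7]{MP5}.)
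Let $h$ be close to the graphing function of a chart; it may depend
regularly on $\zeta\in b\Delta$ and on parameters. For a regular
holomorphic $W$ close to a constant, there is a unique small analytic disc
$A=(W,X+iY)$ with $Y=h(W,X)$ on $b\Delta$ and with $X(1)=x$ prescribed. It
is regular jointly in $\zeta\in\overline\Delta$, $x$, and the parameters
of $h$ and $W$.

The holomorphic matrix $B=\partial(X+iY)/\partial x$ is close to $I$, and
equals $(I+ih_x)\,\partial X/\partial x$ on $b\Delta$. So
$B^{-1}(I+ih_x)$ is real there, and any $\dot z=\dot X+i\dot Y$ satisfies
\begin{equation}
\im(B^{-1}\dot z)=(\re B^{-1})(\dot Y-h_x\dot X)\qquad\hbox{on }b\Delta .
\end{equation}
Dots will denote derivatives with respect to parameters. We write
$A_{q,a}$ for the disc with $A(1)=q$ and $W=w(q)+a(1-\zeta)$. For small
$a$ and $\zeta\in b\Delta$, the map $q\mapsto A_{q,a}(\zeta)$ is
${\cal C}^1$-close to the identity.

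\pf{{\rm (S)} Sussmann's theorem} (\cite{SU}.) Take a family of
${\cal C}^1$ fields spanning $T^cM$. The orbit of $q$ is open if and only
if some map $(t_1,\dots,t_k)\mapsto e^{t_kX_k}\cdots e^{t_1X_1}q$, with
the $X_j$ in the family, has rank $d$ at some point.

\pf{{\rm (A)} Baouendi--Treves approximation} (\cite{BT,HM}.) Let $D$ be a
connected open set in a Euclidean space. Let
$Z:\{u\in\R^{m+n}:|u|<3R\}\times D\to\C^{m+n}$ be ${\cal C}^1$, with
$\re Z(u,c)=u$, $|\partial_u\im Z|\leq1/2$ and $|\im Z|\leq R/4$. Call
$F\in L^1_{loc}$ a {\it solution} if
$d(F\,dZ_1\wedge\dots\wedge dZ_{m+n})=0$; on a generic manifold this means
that $F$ is CR. Then on $\{|u|<R\}\times D$ every solution is an
$L^1_{loc}$ limit of polynomials in $Z$. The limit is locally uniform if
$F$ is continuous.

Since $D$ need not be convex, we recall the argument. Take a cutoff
$\psi(u)$ equal to $1$ for $|u|\leq2R$, and put
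\[
E_k(Z_0,c)=(k/\pi)^{(m+n)/2}\int e^{-k(Z_0-Z(u,c))^2}\,\psi\,F\,
\det Z_u\,du .
\]
The kernel is an approximate identity, so $E_k(Z(u,c),c)\to F$. By the
equation, $\partial_cE_k$ is an integral over ${\rm supp}\,d\psi$. It is
$O(e^{-kR^2/2})\int_{{\rm supp}\,\psi}|F|\,du$, uniformly for
$Z_0\in Z(\{|u|<R\}\times D)$ and locally uniformly in $c$. By
Poincar\'e's inequality we may thus replace $E_k(Z_0,c)$ by its mean over
a fixed ball in $D$, which is an entire function of $Z_0$.

\pf{{\rm (C)} The continuity principle} Let $f$ be holomorphic on an open
set $\Omega$. Call a disc $A$ with boundary in $\Omega$ {\it good} if all
the functions $(\partial^\kappa f)\circ A$ extend holomorphically from
$b\Delta$ to $\Delta$. By the maximum principle and Cauchy's inequalities,
their values at $\zeta$ are the derivatives of a holomorphic germ
$f_{A,\zeta}$ at $A(\zeta)$. Its polyradius of convergence is at least the
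distance, in the maximum norm, from $A(b\Delta)$ to $b\Omega$. Hence
goodness is open and closed among discs with boundary in $\Omega$, and the
germ $f_{A,\zeta}$ varies continuously with $(A,\zeta)$. Constant discs
are good.

\step{Step 1: averaging} Let $G\subset M$ be open.

\st{Proposition 1} {\it Suppose that all CR orbits of $G$ are open. Let
$f\in L^1_{loc}(G)$ be CR and let $K\subset G$ be compact. For small
$s\geq0$ there are embeddings $Z_s:G\to\C^{m+n}$, regular in $(q,s)$, and
functions $f_s$ on $G$, CR with respect to $Z_s$, such that:

$1)$ $Z_s$ is the inclusion and $f_s=f$, both for $s=0$ and outside a
fixed compact set;

$2)$ $\|f_s-f\|_{L^1}\to0$ as $s\to0$;

$3)$ for $s>0$, $f_s=\tilde f_s\circ Z_s$ near $K$, with $\tilde f_s$
holomorphic near $Z_s(K)$.}

\smallskip
A {\it datum} consists of a chart in $G$, a vector $a\in\C^m$, and a cutoff
$\chi\geq0$ supported where the approximation (A) holds. For small real
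$r$ it defines a diffeomorphism $g_r(q)=A_{q,r\chi(q)a}(-1)$ of $G$.

At $r=0$, the derivative of this disc in $r$ is holomorphic, has boundary
values in $T_qM$, and vanishes at $1$. So it takes values in $T^c_qM$.
Therefore $g_r(q)=q+rX(q)+o(r)$ uniformly, where $X$ is the ${\cal C}^1$
section of $T^cM$ with $w$-component $2\chi a$. Convergence of Euler's
scheme gives
\begin{equation}
(g_{t/k})^k\longrightarrow e^{tX}\qquad\hbox{locally uniformly in }(t,q).
\end{equation}

\st{Lemma 1} {\it If the orbit of $q$ is open, there is a chain of data
for which $(r_1,\dots,r_l)\mapsto g^l_{r_l}\circ\dots\circ g^1_{r_1}(q)$
has rank $d$ at some point. The $r_j$ can be taken as small as the data
require.}

\pf{Proof} The fields $X$ span $T^cM$. By (S), some composition of their
flows, restricted to a $d$-dimensional ball of times, is a diffeomorphism.
By (2) it is a uniform limit of chain maps built from the same finitely
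many data. By degree theory the images of these maps eventually have
interior points. By Sard's theorem in equal dimensions, they have rank $d$
somewhere. $\square$

\smallskip
To detect holomorphy we carry auxiliary parameters along. A {\it family}
is a triple $(Z,F,f)$ of the following kind. The map
$Z:G\times T\to\C^{m+n}$ is regular, $T$ is a small ball about $0$ in a
Euclidean space, and each $Z(\cdot,t)$ is close to the inclusion. The
function $F$ is a solution for $Z$. Outside a compact subset of $G$,
$Z(\cdot,t)$ is the inclusion and $F(\cdot,t)=f$. Finally,
\begin{equation}
\hbox{for each $\varepsilon>0$, the set }
\{|t|<\varepsilon:\ \|F(\cdot,t)-f\|_{L^1}<\varepsilon\}
\hbox{ has positive measure.}
\end{equation}
We start with $T=\{0\}$, the inclusion, and $F=f$. In a chart, $Z(G,t)$ is
a graph $y=h(w,x,t)$, and (A) applies with $u=(\re w,x)$ and
$c=(\im w,t)$. In particular almost every $F(\cdot,t)$ is CR for
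$Z(\cdot,t)$, and by (3) $f$ is CR for $Z(\cdot,0)$.

Fix a datum, a small $r$, an integer $J\geq1$, and $\zeta_0=1-s$. We define
a new family with parameters $t'=(t,\omega,v)$ near $0$. Here $\omega$ is
a $\C^m$-valued polynomial and $v$ is a real trigonometric polynomial with
values in the $t$-space, both of degree at most $J$. Let $(w,x)$ be the
coordinates of $Z(q,t)$, and let $A$ be the disc given by
\[
W=w+\chi(q)\big(ra(1-\zeta)+\omega(\zeta)\big),\quad
\tau=t+\chi(q)v(\zeta),\quad Y=h(W,X,\tau),\quad X(1)=x .
\]
It is constant where $\chi(q)=0$. On $b\Delta$ write
$A(\zeta)=Z(\gamma_\zeta(q,t'),\tau(\zeta))$. The maps
$\gamma_\zeta(\cdot,t')$ are diffeomorphisms of $G$ close to the identity.
After shrinking $T$, the map $(q,t)\mapsto(\gamma_\zeta,\tau(\zeta))$ is an
embedding for all small $\omega,v$. With $P$ the harmonic measure of
$\zeta_0$, put
\[
Z'=A(\zeta_0),\qquad F'=\int F(\gamma_\zeta,\tau(\zeta))\,dP(\zeta),
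\qquad f'=\int f(\gamma_\zeta(\cdot,0))\,dP(\zeta).
\]

This is again a family. Indeed, if polynomials $Q_k(Z)$ tend to $F$ in
$L^1$, then near ${\rm supp}\,\chi$ the functions
$Q_k(Z')=\int Q_k(A)\,dP$ tend to $F'$. Elsewhere nothing has changed. So
$F'$ is a solution. Since composition with diffeomorphisms is strongly
continuous in $L^1$,
\[
\|F'(\cdot,t,0,0)-f'\|_{L^1}\leq C\|F(\cdot,t)-f\|_{L^1}+o(1)
\qquad(t\to0).
\]
For the same reason, $F'(\cdot,\cdot,\omega,v)\to F'(\cdot,\cdot,0,0)$ in
$L^1$ as $(\omega,v)\to0$. These two facts give (3) for $F'$ and $f'$.

We shall apply this operation finitely many times, with the same $s$ and
$J$. The map $Z(\cdot,0)$ and the function $f$ so obtained do not depend
on $J$, while the range of the full differential $dZ(q,0)$ increases with
$J$. Consider the complex linear forms $\xi$ on $\C^{m+n}$ that are real
on this range for every $J$. Let $\Theta_q\subset T^*_qG$ be the space of
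their pullbacks by $Z(\cdot,0)$. By genericity, the pullback determines
$\xi$. Hence $\Theta_q=0$ means that $Z$ is a submersion at $(q,0)$ for
large $J$.

\st{Lemma 2} {\it Let $\Theta$ and $\Theta'$ belong to the old and the new
family, with $s>0$, and put $g_r=\gamma_{-1}(\cdot,0)$. If
$\theta\in\Theta'_q$, then $\theta\in\Theta_q$. Moreover the covector
$\theta\circ(dg_r)^{-1}$ lies in $\Theta_{g_r(q)}$ and annihilates
$\partial_rg_r(q)$.}

\pf{Proof} If $\chi(q)=0$, then $d\chi(q)=0$ and the claims are immediate.
Otherwise, at $t'=0$ and as $J$ grows, we can prescribe independently the
variation $\dot x$, a polynomial $\dot W$, and a trigonometric polynomial
$\dot\tau$.

Let $\theta$ come from $\xi$. The variations $\dot x$ show that
$\xi=\kappa_0\,dw+\ell B(\zeta_0)^{-1}dz$ with a real row vector $\ell$.
Let $h_w$ be the real differential of $h$ in $w$. Define a continuous
complex row vector $\kappa$ on $b\Delta$ by
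$\ell(\re B^{-1})h_w\dot W=-\im(\kappa\dot W)$. By (1) and Poisson's
formula,
\[
0=\im\xi(\dot A(\zeta_0))
=\im\Big(\kappa_0\dot W(\zeta_0)-\int\kappa\dot W\,dP\Big)
+\int\ell(\re B^{-1})h_t\dot\tau\,dP .
\]
As $\dot\tau$ is arbitrary, $\ell(\re B^{-1})h_t=0$ on $b\Delta$. So for
$\zeta\in b\Delta$, the form
\[
\xi_\zeta=\kappa(\zeta)\,dw+\ell B(\zeta)^{-1}dz
\]
is real on the range of $dZ$ at $(\gamma_\zeta(q,0),0)$, for every $J$.

Using both $\dot W$ and $i\dot W$, we also get
$\kappa_0\dot W(\zeta_0)=\int\kappa\dot W\,dP$. Take for $\dot W$ a
constant vector times $\zeta^k(\zeta-\zeta_0)(1-\zeta_0\zeta)$, which
equals $\zeta^{k+1}|\zeta-\zeta_0|^2$ on $b\Delta$. This gives
$\int\kappa\,\zeta^kd\zeta=0$ for $k\geq0$, so $\kappa$ extends
holomorphically. Constant $\dot W$ then give $\kappa(\zeta_0)=\kappa_0$.
Thus $\xi_\zeta$ is holomorphic in $\zeta$, and $\xi_{\zeta_0}=\xi$.

Now vary $q$ or $r$. The function $\xi_\zeta(\dot A(\zeta))$ is
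holomorphic and real on $b\Delta$, hence constant. Its values at
$\zeta_0$, $1$ and $-1$ give the claims, because $A(1)=Z(q,0)$ and
$A(-1)=Z(g_r(q),0)$. $\square$

\pf{Proof of Proposition 1} The rank condition of Lemma 1 is open in $q$,
so finitely many chains serve all points of $K$. Perform the averaging for
all their data, taking each chain in reverse order. Let $(Z,F,f_s)$ be the
last family and put $Z_s=Z(\cdot,0)$. By (B), at every stage $Z(\cdot,0)$
is regular in $(q,s)$ and is the inclusion for $s=0$. So the construction
is legitimate for small $s$, and 1) holds. Since $\gamma_1(\cdot,0)$ is
the identity and $P$ concentrates at $1$ as $s\to0$, 2) follows by
induction.

For small $s>0$ the chains still have rank $d$ when each $g_r$ is computed
at its own stage. Let $q\in K$, and let $\theta\in\Theta_q$ for the last
family. Go back through the stages with Lemma 2. At the data of the chain
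serving $q$, transport the covector; at all other data, leave it in place.
The resulting covector annihilates the derivative of the chain map in
every $r_j$. So it is zero, and $\theta=0$.

Hence $Z$ is a submersion at $(q,0)$ for large $J$. The polynomials given
by (A) then converge in $L^1$ on a neighbourhood of $Z(q,0)$ in
$\C^{m+n}$. Their limit $\tilde f_s$ is holomorphic, and
$F=\tilde f_s\circ Z$ near $(q,0)$. By (3), $f_s=\tilde f_s\circ Z_s$ near
$q$. These local extensions glue because $Z_s(G)$ is generic. $\square$

\step{Step 2: a Morera argument} Call $A_{q,a}$ {\it contractible in $G$}
if $(q,a)$ can be joined to some $(q',0)$ by a path along which the
boundaries of the discs stay in $G$.

\st{Proposition 2} {\it Let $f\in L^1_{loc}(M)$ be CR on an open set $G$
whose orbits are open. Let $p\in M$. Suppose that $A_{p,a}(-1)\in G$, and
that $A_{q,a}$ is contractible in $G$ for almost every $q$ near $p$. Then
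$f$ is CR near $p$.}

\pf{Proof} Write $A_q=A_{q,a}$, and let $A_{q_0}$ be contractible. Apply
Proposition 1 to a compact neighbourhood $K\subset G$ of the boundaries
occurring in a contraction. For small $s$ and for $q$ in a fixed
neighbourhood of $q_0$, the corresponding discs attached to the deformed
manifold contract with boundaries in $Z_s(K)$. By (C) they are good for
$\tilde f_s$. Letting $s\to0$, with convergence in $L^1$ in $(q,\zeta)$, we
get $\int f(A_q(\zeta))\zeta^kd\zeta=0$ for all $k\geq0$ and almost every
$q$ near $q_0$. So this holds for almost every $q$ in a small
neighbourhood $Q$ of $p$.

Take $\psi_1,\dots,\psi_m\in{\cal C}^1_c(Q)$. With $A^j_q$ the components
of $A_q$, put
\[
I(\zeta)=\int_Qf(A_q(\zeta))\;d_qA^1_q(\zeta)\wedge\dots\wedge
d_qA^{m+n}_q(\zeta)\wedge d\psi_1\wedge\dots\wedge d\psi_m .
\]
This function is continuous on $b\Delta$. The forms $d_qA^j_q$ are
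holomorphic in $\zeta$, so by Fubini's theorem $I$ extends holomorphically
to $\Delta$. For $\zeta$ near $-1$, the map $q\mapsto A_q(\zeta)$ embeds
$Q$ in $G$, where $f$ is CR. Thus $I$ vanishes on an arc, hence
everywhere. The identity $I(1)=0$ is the CR equation for $f$ on $Q$.
$\square$

\pf{$L^1$-removability in case {\rm (a)}} Fix a chart and a small $a$. The
set of $q$ such that $A_{q,ra}(\zeta)\in\Phi$ for some
$(r,\zeta)\in[0,1]\times b\Delta$ is a ${\cal C}^1$ image of part of
$\Phi\times[0,1]\times b\Delta$. It is therefore $H^d$-null. So almost
every $A_{q,a}$ is contractible in $M\setminus\Phi$.

Let $G$ be the orbit containing $M\setminus\Phi$ in the largest open set
on which $f$ is CR. It is open. By Proposition 2, if $A_{p,a}(-1)\in G$
then $f$ is CR near $p$. The last paragraph of that proof only needs $f$
to be CR near $A_{p,a}(-1)$. Consequently the closed set $S\subset\Phi$ of
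points near which $f$ is not CR is stable under all the maps $g_r$ on $M$,
with $r$ small. By (2) it is a union of orbits of $M$. Since $S\neq M$, it
is empty. $\square$

\step{Step 3: submanifolds of codimension two}

\st{Lemma 3} {\it Let $S\subsetneq N$ be nonempty and closed in $M$. There
are a point $p$ of the boundary $b_NS$ of $S$ in $N$ and a ${\cal C}^2$
function $\rho$ near $p$ in $M$, with $\rho(p)=0$, $\rho\leq0$ on $S$, and
$d\rho\neq0$ on $T^c_pM$.}

\pf{Proof} The set $b_NS$ is nonempty because $N$ is connected. If
$T^c_pM\not\subset T_pN$ at some $p\in b_NS$, take a suitable $\rho$
vanishing on $N$. Otherwise, project each ${\cal C}^1$ section $X$ of
$T^cM$ to a field $\tilde X$ tangent to $N$. Then $\tilde X=X$ on $b_NS$.
If $S$ were invariant under every $\tilde X$, so would be $b_NS$, which
would then be a union of orbits of $M$. So $S$ is not invariant under some
$\tilde X$. By Bony's theorem \cite{BO}, this means that some ${\cal C}^2$
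function $\rho$ on $N$ has a local maximum on $S$ at a point $p$ where
$\tilde X\rho\neq0$. Necessarily $p\in b_NS$. Extend $\rho-\rho(p)$ to
$M$. $\square$

\smallskip
In a chart at $p$, choose a small $a$ with $d\rho(a,0)>0=d\rho(ia,0)$.
Since $h$ vanishes to second order, Bishop's equation gives
$\|X\|_{{\cal C}^2}=O(|a|^2)$. Hence
\[
\rho(A_{p,a}(e^{i\vartheta}))=d\rho(a,0)(1-\cos\vartheta)+O(|a|^2)
\quad\hbox{in }{\cal C}^2 .
\]
So $A_{p,a}(-1)\notin S$. Also, any ${\cal C}^2$-close curve that is
tangent to $\{\rho=0\}$ at $p$ lies in $\{\rho>0\}\cup\{p\}$.

We now tilt the disc. Let $h^*$ be close to $h$ and equal to $h$ near $S$.
Let $\varphi\geq0$ be a bump function supported off $S$ and positive on a
fixed neighbourhood of $A_{p,a}(-1)$. Consider the graphs
$M^b:\ y=h^*+\varphi b$, with $b\in\R^n$ small. Vary $b$, keeping $a$ and
the base point $q$ near $p$ fixed. By (1), $\Gamma=B^{-1}\dot z$ satisfies
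$\Gamma(1)=0$ and $\im\Gamma=(\re B^{-1})\varphi\dot b$, which vanishes
near $1$. Differentiating the Poisson integral at $1$ gives
\begin{equation}
\partial_\vartheta\dot z(1)=(I+ih_x)\Lambda\dot b,\qquad
\Lambda=\frac1\pi\int_0^{2\pi}
\frac{(\varphi\circ A)\,\re B^{-1}}{|1-e^{i\vartheta}|^2}\,d\vartheta .
\end{equation}
The matrix $\Lambda$ is a positive multiple of a matrix close to $I$. So
the tangent vector $(-ia,\partial_\vartheta X(1))$ at $p$ is a local
diffeomorphism as a function of $(a,b)$.

By the intermediate value theorem, a slight rotation of $a$ puts this
vector in $\ker d\rho$ for $b=0$. Since $\dim\ker d\rho>\dim N$, an
arbitrarily small further change of $(a,b)$ puts it in
$\ker d\rho\setminus T_pN$. We call the result a {\it transverse disc}.
Its boundary meets $S$ only at $p$, and is not tangent to $N$ there.

Consider any regular family of discs near the transverse disc, with $q$
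among the parameters. Their boundaries can meet $S$ only for $\zeta$ near
$1$. By the implicit function theorem they meet $N$ there at most once.
They do so exactly when the parameter lies on a ${\cal C}^1$ hypersurface
${\cal H}$, transverse to the $q$-space.

\st{Lemma 4} {\it On $M^b$, and on all sufficiently close graphs, every
$A_{q,a}$ with $q$ near $p$ whose boundary misses $S$ is contractible in
the complement of $S$.}

\pf{Proof} The hypersurface ${\cal H}$ cuts a small box of points $q$ into
two connected halves. A disc based at $q\in N\setminus S$ belongs to
${\cal H}$ but misses $S$, and such $q$ exist because $p\in b_NS$. So the
discs missing $S$ form a connected set. Now move $q$ from $p$ in the
direction $\nabla\rho(p)$. Then $\rho$ increases at every boundary point,
and the boundary enters $\{\rho>0\}$ before $q$ leaves the box. Continue
over a distance large compared with $|a|$, and then shrink $a$ to $0$.
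$\square$

\pf{$L^1$-removability in case {\rm (b)}} Let $G$ be the open orbit
defined in Step 2, and suppose that $S=M\setminus G\subset\Phi$ is
nonempty. Take $p,\rho,a$ as above. Apply Proposition 1 with $K$ a
neighbourhood of ${\rm supp}\,\varphi$, and let $h^*$ be the graphing
function of the deformed manifold. Since $f_s$ is holomorphic near
$Z_s(K)$, it defines a function on $M^b$ for small $b$. This function is
CR off $S$, and nothing has changed near $S$.

For small $s$ and $b$, the orbits of $M^b\setminus S$ are open. Indeed, the
rank condition (S) persists on the fixed compact set carrying the
deformation, and an orbit missing that set is unchanged. By Lemma 4 and
Proposition 2 on $M^b$, $f$ is CR near $p$. A complex tangential curve from
$p$ enters $\{\rho>0\}\subset G$. So $p\in G$, a contradiction. $\square$

\pf{$L^1$-removability in case {\rm (c)}} Near a generic point write
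$N=\{c_1=c_2=0\}$. Then $\bar\partial_bc_1$ and $\bar\partial_bc_2$ are
independent, so the $(0,1)$ fields $\bar L$ that annihilate $c_1$ or $c_2$
span $T^{0,1}M$. If $\bar Lc_j=0$, then
$\bar L\big((1-\psi(c_j/\varepsilon))f\big)=0$ for any cutoff $\psi$ equal
to $1$ near $0$. Letting $\varepsilon\to0$ gives $\bar Lf=0$. So $f$ is CR
near an open set $V\subset N$ of generic points. As $T^cM\not\subset TN$
on $V$, the complement of $N\setminus V$ is globally minimal, and (b)
applies. $\square$

\step{Step 4: $\W$-removability}

\st{Proposition 3} {\it Let $S\subset\Phi$ be nonempty and closed, and let
$\W$ be attached to $G=M\setminus S$. There is $p\in S$ with the following
property. For all small neighbourhoods $U\Subset U'$ of $p$, the functions
holomorphic on $\W$ continue to a wedge attached to $G\cup U$, with no
change outside $U'$.}

\pf{Proof} In case (a), $S$ is not a union of orbits, so (2) gives $p\in S$
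and a small disc with $A_{p,a}(-1)\notin S$. If $S\subsetneq N$, take
$p,\rho,a$ as in Step 3. If $S=N$, take a generic point $p$, a function
$\rho$ vanishing on $N$ with $d\rho\neq0$ on $T_p^cM$, and $a$ as in Step
3. In this last case choose the chart so that $\R^{m+n}\subset T_pN$.

After a small change, $\eta$ is smooth in the chart. Choose a smooth
$\lambda\geq0$ vanishing exactly on $S$. Take it so small and flat that
$\lambda\eta$ is smooth and that, over $G$, $\W$ contains the points
$y-h=\sigma(\eta+\lambda b)$ for $0<\sigma\leq2\lambda$, $|b|\leq1$. With a
small bump $0\leq\varphi\leq\lambda$ at $A_{p,a}(-1)$, supported in $G$,
put
\[
M_{s,b}:\quad y=h+(s\lambda+\varphi)(\eta+\lambda b).
\]
For $0<s<1$, the part of $M_{s,b}$ over $G$ lies in $\W$. The graphs
$M_{0,b}$ have the form used in (4). In case (a) let $b_0=0$. Otherwise
choose $(a,b_0)$ giving a transverse disc on $M_{0,b_0}$. Let $A_{q,s,b}$
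be the disc $A_{q,a}$ of $M_{s,b}$, for $(q,s,b)$ near $(p,0,b_0)$. Let $f$
be holomorphic on $\W$.

\pf{{\rm 1)} For $s>0$, the discs whose boundaries miss $S$ are good} In
case (a) almost all of them are contractible, as in Step 2, and goodness is
closed. If $S\subsetneq N$, use Lemma 4. If $S=N$, take coordinates $(u,c)$
as in (A) with $N=\{c_1=c_2=0\}$. Apply (A) on $M_{s,b}$ to each
$\partial^\kappa f$, with $D$ a ball minus $\{c_1=c_2=0\}$.

\pf{{\rm 2)} The germs $f_{A,\zeta}$, $\zeta\in\Delta$, extend continuously
to all discs with $s>0$} Fix such a disc $A_0$ meeting $S$, a point
$\zeta_0\in\Delta$, and a short arc $L$ about $-1$. Enlarge the family by
letting $a$ vary, and by adding to the graphing function a small smooth
term $v(\zeta)$ supported in $L$. Boundaries that miss $S$ still lie in
$\W$.

For $\zeta\in b\Delta\setminus L$, the values $A(\zeta_0)$ and
$(W,X)(\zeta)$ now vary independently to first order. For $W$ this is
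affine interpolation. With $W$ fixed, $\Gamma=B^{-1}\dot z$ contains an
arbitrary real constant, and $\im\Gamma=(\re B^{-1})\dot v$. The Schwarz
formula gives
\[
\Gamma(\zeta_0)-\Gamma(\zeta)=\frac i{2\pi}\int_L
\Big(\frac{\tau+\zeta_0}{\tau-\zeta_0}-\frac{\tau+\zeta}{\tau-\zeta}\Big)
\im\Gamma(\tau)\,|d\tau| .
\]
The zeros and poles of the kernel are not symmetric about $b\Delta$. By
the reflection principle, its values on $L$ span $\C$ over $\R$. So
$(\Gamma(\zeta_0),\Gamma(\zeta))$ fills $\C^n\times\R^n$, as claimed. By
compactness, a finite-dimensional space of $v$ serves all $\zeta$ at which
$A_0$ meets $S$.

Near $(A_0,\zeta_0)$, the pairs $(A,\zeta')$ therefore have product
coordinates $(A(\zeta'),\sigma)$. On each fibre $A(\zeta')={\rm const}$,
the relevant boundary points depend submersively on $\sigma$. Among good
discs, the germ $f_{A,\zeta'}$ is locally constant on fibres, by (C).

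In case (a), the $\sigma$ for which the boundary meets $S$ form a closed
set whose Hausdorff measure of codimension one is zero. So the discs
missing $S$ form a dense connected set, both in each fibre and in the whole
product. They are all good, by 1) and (C). Their germs depend only on
$A(\zeta')$, and so come from one holomorphic function near
$A_0(\zeta_0)$.

In the other cases, ${\cal H}$ is transverse to the fibres, and we may take
it to be $\{\sigma_1=0\}$. The same reasoning applies to each side of
${\cal H}$. It gives two continuous families of limit germs along
$A_0|_\Delta$. Both equal $f$ for $\zeta$ near $-1$, so they coincide. This
proves 2). Note that the extended germs equal $f$ near every boundary
point that is not over $S$.

\pf{{\rm 3)} The discs fill a wedge} Let $\chi\geq0$ be smooth and positive
exactly on $U$. For $q\in U'$, where $\varphi=0$, write
\[
A_{q,s,b}(1-s\chi(q))=(w',\ x'+ih(w',x')+ise).
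\]
The left side is ${\cal C}^2$ and equals $q$ for $s=0$. So $e$ is
${\cal C}^1$ up to $s=0$. There, by (4) for the bump $\varphi\lambda$,
\[
\partial_be=\lambda^2I+\chi\,(I+h_x^2)\Lambda ,
\]
which is invertible on $G\cup U$. Hence, over $U'\cap(G\cup U)$, the map
$(q,s,b)\mapsto(w',x',s,e)$ is a diffeomorphism near $\{s=0,\ b=b_0\}$.
Its image is a neighbourhood in $\{s\geq0\}$ of the graph of
$\eta'=e(\cdot,0,b_0)$. The germs of 2) thus depend continuously on
$(w',x',s,e)$ for $s>0$. The pairs $(s,e)$ that represent a given point of
a thin wedge of direction $\eta'$ form an interval. So the germs define a
single holomorphic function on that wedge.

Off $U$ this function is $f$, and $\eta'=\lambda(\eta+\lambda b_0)$. Over
$U'\setminus\overline U$ we interpolate, within $\W$, between $\eta'$ and
the original section. $\square$

\pf{End of the proof of the Theorem} Give $M$ a complete metric. Fix a
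countable basis of balls of radius at most $1$ such that, for each
$\delta>0$, only finitely many of radius greater than $\delta$ meet any
given compact set. Starting from $S=\Phi$, apply Proposition 3 by
transfinite recursion, with $U$ in this basis and $U'$ the doubled ball.
Keep all the $U'$ away from a fixed small open subset of $M\setminus\Phi$.

Each ball is used at most once, and meets the current $S$ when it is used.
So near a point that has already left $S$, only finitely many later changes
occur. The section and the functions therefore stabilize locally at limit
stages. They glue on a wedge with convex fibres in a tubular neighbourhood
of $M$. After countably many steps $S$ is empty. The final wedge is
connected and does not depend on $f$, and the function on it equals $f$
over the fixed open set. $\square$

\end{document}
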